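\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{explanation}[theorem]{Explanation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\kz}{\mathbf{kz}}
\newcommand{\kc}{\mathbf{kc}}
\newcommand{\MU}{\mathbf{MU}}
\newcommand{\MUP}{\mathbf{MUP}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Alg}{\mathrm{Alg}}
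\newcommand{\Th}{\mathrm{Th}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Equivariant Cobordism and Complete Intersections]{Equivariant Complex Cobordism and the $K$-Theory of Finite Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite sets and complex vector spaces form bipermutative categories whose $K$-theories are the sphere spectrum and connective topological $K$-theory. Both descriptions extend to actions of a finite group $G$. We give a description of this kind for equivariant complex cobordism.

We prove that the $G$-equivariant $K$-theory of the topological bipermutative groupoid of finite complete intersection $\C$-algebras is the largest connective Thom subspectrum of tom Dieck's $MU_G$. If more equations than unknowns are allowed, then inverting the ordinary Bott class in the resulting $K$-theory gives periodic equivariant cobordism itself. The comparisons are maps of strictly commutative ring spectra, defined for all finite groups at once, and $G$ may act through complex conjugation.

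Along the way we realize every connective complex Thom $G$-spectrum $B^{E-V}$ as the $K$-theory of polynomial equations with isolated zeros. We also obtain Real bordism as a $K$-theory spectrum, and we compute the Grothendieck group of finite complete intersections with $G$-action up to deformation.
\end{abstract}

\maketitle

\section*{Preface}

Infinite loop space theory turns a bipermutative category into a commutative ring spectrum. The basic examples are finite sets, which give the sphere spectrum, and complex vector spaces, which give $ku$ \cite{segal}. If a finite group $G$ acts on the objects, then the first example gives the equivariant sphere, and the second gives $KU_G$ once the Bott class is inverted.

Inverse $K$-theory runs in the other direction. Every connective spectrum comes from a permutative category \cite{thomason,mandell}, and this remains true equivariantly \cite{lenz}. Johnson and Yau \cite{johnson-yau} and Yau \cite{yau} showed that Mandell's inverse functor carries multiplicative structure. Yau's tool is the Grothendieck construction over a bipermutative category. A category obtained in this way is assembled from the given spectrum. To learn what the cocycles of a cohomology theory are, one wants a category that can be written down without knowing the theory.

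\subsection*{Purpose and Main Results}

This work provides such cocycles for tom Dieck's equivariant complex cobordism $\MU_G$ \cite{tomdieck}. This theory differs from the bordism theory of $G$-manifolds, because equivariant maps cannot in general be made transverse. We replace transversality by finiteness. A polynomial map is only required to have isolated zeros, and the finite algebra at each zero is retained.

Throughout, $G$ is a finite group, some of whose elements may act antilinearly (Definition~\ref{def:augmented}). A virtual representation $[W]-[V]$ of a subgroup $H$ is \emph{admissible} if
\[\dim W^K\ge \dim V^K \quad\text{for every subgroup } K\le H.\]
The $G$-spectrum $\MU_G$ and its periodic form $\MUP_G$ are Thom spectra. Restricting their base spaces to admissible virtual representations defines Thom spectra $\MU^+_G$ and $\MUP^+_G$. These are the largest restrictions that are connective (Explanation~\ref{expl:connective}). Since $K$-theory spectra are connective, no larger restriction can be a $K$-theory spectrum.

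\subsection*{The $K$-Theory of Complete Intersections}

Let $\CI$ be the topological groupoid of finite-dimensional commutative $\C$-algebras that are local complete intersections. It is bipermutative under direct product and tensor product. We model its equivariant $K$-theory by Hilbert schemes of points and denote the result by $\kc_G$. The fixed point spectrum of $\kc_G$ is the Segal $K$-theory of the groupoid of $G$-objects in $\CI$ (Proposition~\ref{prop:groupoid}). Theorem~\ref{thm:ci} gives a multiplicative equivalence
\[\kc_G\simeq \MU_G^+.\]
When $G=C_2$ acts by conjugation, the right-hand side is the Real bordism spectrum (Corollary~\ref{cor:real}).

\subsection*{Equivariant Cobordism by Bott Inversion}

Now allow any number of equations, provided that their common zeros are isolated, and remember the equations. This gives a larger $K$-theory spectrum $\kz_G$. The equation $t=0$ on a point, depending on a parameter $t\in\C$, defines a Bott class $\beta$ that does not depend on $G$. Theorem~\ref{thm:bott} gives multiplicative equivalences
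\[\kz_G\simeq\MUP_G^+ \qquad\text{and}\qquad \kz_G[\beta^{-1}]\simeq \MUP_G.\]
Thus finite zero loci play the same role for equivariant cobordism that vector spaces play for $KU_G$.

\subsection*{Geometric Inverse $K$-Theory for Thom Spectra}

Both results rest on Theorem~\ref{thm:thom}. Given a complex $G$-vector bundle $E\to B$ and a representation $V$, it computes the $K$-theory of isolated zeros of polynomial maps from $V$ to the fibers of $E$. The answer is the Thom spectrum $B^{E-V}$ whenever that spectrum is connective. The table collects the computations.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
objects & $K$-theory & reference\\ \hline
isolated zeros of maps $V\to E_b$ & $(B^+)^{E-V}$ & \ref{thm:thom}\\ \hline
finite zero loci & $\MUP_G^+$ & \ref{thm:bott}\\ \hline
finite zero loci, with $\beta$ inverted & $\MUP_G$ & \ref{thm:bott}\\ \hline
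finite complete intersections & $\MU_G^+$ & \ref{thm:ci}\\ \hline
the same, with conjugation & $MU_\R$ & \ref{cor:real}\\ \hline
\end{tabular}
\end{center}

The results have three limits. The groups are finite. The spectrum $\kz_G$ is defined by a special $\Gamma$-space with products, and we exhibit an underlying bipermutative category only for $\kc_G$. The products are constructed directly from products of schemes, and we do not compare them with those produced by other multiplicative machines.

\subsection*{Section Summaries}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:scan} proves that the $K$-theory of structures with finite support is a desuspension of the suspension spectrum of their germs. Section~\ref{sec:poly} identifies the space of germs of polynomial equations, and this is where admissibility appears. Sections~\ref{sec:bott} and~\ref{sec:ci} prove the two main theorems. Section~\ref{sec:app} contains applications and a comparison with earlier work. The appendix lists open questions.

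\subsection*{Related Literature}

\begin{description}
\item[\textnormal{Configuration models and scanning}] \cite{segal-conf,mcduff,segal-khom,madsen-weiss}
\item[\textnormal{Equivariant and global spectra}] \cite{shimakawa,schwede,hausmann}
\item[\textnormal{Finite schemes and algebraic cobordism}] \cite{garkusha-panin,ehksy}
\item[\textnormal{Equivariant bordism and transversality}] \cite{tomdieck,brocker-hook,pardon,fukaya-ono,bai-xu}
\end{description}
The closest earlier result is the nonequivariant motivic theorem of Elmanto, Hoyois, Khan, Sosnilo, and Yakerson \cite{ehksy}; see Explanation~\ref{expl:ehksy}.

\section{Preliminaries on Equivariant Spectra and Sheaves}\label{sec:prelim}

This section introduces admissibility and states the facts about sheaves and $\Gamma$-spaces that are used later. All $G$-spectra are genuine, and $\Phi^H$ denotes geometric fixed points. The functors $\Phi^H$ for $H\le G$ jointly detect equivalences and connectivity.

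\subsection*{Admissible Representations}

\begin{definition}\label{def:augmented}
An \emph{augmented group} is a finite group $G$ with a homomorphism to $C_2=\mathrm{Gal}(\C/\R)$, whose kernel is denoted $G^0$. Subgroups inherit the augmentation.
\begin{itemize}
\item A \emph{representation} is a finite-dimensional complex vector space on which $G^0$ acts linearly and $G\setminus G^0$ acts antilinearly. The same convention applies to $G$-vector bundles and to actions on $\C$-algebras.
\item $R(G)$ is the Grothendieck group of representations.
\item For $\xi=[W]-[V]\in R(G)$ and $K\le G$, put $d_K(\xi)=\dim_\R W^K-\dim_\R V^K$.
\item $\xi$ is \emph{admissible} if $d_K(\xi)\ge0$ for all $K\le G$.
\end{itemize}
\end{definition}

If $K\not\le G^0$, then $V^K$ is a real form of $V^{K\cap G^0}$. So admissibility can be tested on subgroups of $G^0$. The case $G=G^0$ is ordinary complex representation theory.

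\begin{definition}\label{def:plus}
Let $E$ be a $G$-vector bundle over a $G$-CW complex $B$, and let $V$ be a representation. Write $B^{E-V}=\Sigma^{-V}\Sigma^\infty\Th(E)$. An \emph{admissible part} of $B$ is a $G$-map $B^+\to B$ such that, for each $H\le G$, the space $(B^+)^H$ maps by a weak equivalence onto the union of those components of $B^H$ on which $[E_b]-[V]\in R(H)$ is admissible.
\end{definition}

Admissibility is preserved by restriction and conjugation. Hence $B^+$ exists and is unique up to weak equivalence over $B$, by Elmendorf's theorem \cite{elmendorf}.

\begin{explanation}[Admissibility and Connectivity]\label{expl:connective}
We have
\begin{equation}\label{eq:phithom}
\Phi^H(B^{E-V})\simeq (B^H)^{E^H-V^H}.
\end{equation}
This is a wedge indexed by the components of $B^H$. The summand for the component of $b$ has its lowest cell in dimension $d_H([E_b]-[V])$, and that cell is visible in mod~2 homology. Therefore $B^{E-V}$ is connective if and only if $B^+\to B$ is a weak equivalence. More generally, a $G$-CW complex over $B$ has a connective Thom spectrum exactly when it lifts to $B^+$ up to homotopy.
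\end{explanation}

\subsection*{Sheaves}

Unless a space is specified, \emph{sheaf} means sheaf on the site of smooth manifolds and open covers. A presheaf $F$ has a stalk $F_s$ at each point $s$ of each manifold $S$. Its \emph{realization} $|F|$ is the geometric realization of $[p]\mapsto F(\Delta_e^p)$, where $\Delta^p_e=\{x\in\R^{p+1}:\sum x_i=1\}$. For a space $Y$, let $\ul Y$ be the sheaf of \emph{continuous} maps to $Y$. We use the following standard facts; see \cite[Section 2.4]{madsen-weiss}, \cite[Section 8]{dugger}, and \cite{adh}.
\begin{enumerate}
\item[(S1)] Realization preserves finite limits. In particular, it commutes with fixed points of finite groups.
\item[(S2)] Restriction to the standard simplex gives a natural weak equivalence $|\ul Y|\to Y$. Hence a map $\ul\R\times F\to F'$ induces a homotopy.
\item[(S3)] A map of presheaves of simplicial sets, or of spectra, that is an equivalence on all stalks realizes to an equivalence.
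\end{enumerate}
For an open subset $O\subset Y$, let $[Y/O]$ be the pointed quotient sheaf $\ul Y_+/\ul O_+$. Its stalk at $s$ consists of the basepoint and the germs of maps to $Y$ that send $s$ into $Y\setminus O$. By (S2) and (S3) its realization is the homotopy cofiber of $O_+\to Y_+$. If a finite group $H$ acts, then $[Y/O]^H=[Y^H/O^H]$. In particular, if $E^\times$ is the complement of the zero section of a $G$-vector bundle $E$, then $[E/E^\times]$ realizes equivariantly to the Thom space.

\subsection*{$K$-Theory of $\Gamma$-Sheaves}

A \emph{$\Gamma$-sheaf} is a functor $M$ from finite pointed sets to pointed sheaves with $M(*)=*$. We extend it to pointed sets by filtered colimits, and to pointed simplicial sets degreewise. Its \emph{$K$-theory} $K(M)$ is the orthogonal spectrum $W\mapsto |M|(S^W)$ of the $\Gamma$-space $|M|$. If $G$ acts on $M$, then $K(M)$ is an orthogonal $G$-spectrum.

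For a pointed sheaf $F$, we write $\Sigma^\infty F$ for the $K$-theory of $X\mapsto F\wedge X$, where the smash product is sheafified. By (S3) it is equivariantly equivalent to $\Sigma^\infty|F|$.

We call $M$ \emph{special} if $|M(J_+)|\to|M(1_+)|^J$ is a weak equivalence on $H$-fixed points for each $H\le G$ and each finite $H$-set $J$. The theorem of Segal and Shimakawa \cite{shimakawa}, \cite[Appendix B]{schwede} says that $K(M)$ is then a positive $\Omega$-$G$-spectrum. In particular, the fixed point spectrum $K(M)^H$ is the Segal $K$-theory of the $\Gamma$-space $|M|^H$, and its infinite loop space is the group completion of $|M(1_+)|^H$.

\section{Scanning is an Equivariant Equivalence}\label{sec:scan}

In this section $V$ is a finite-dimensional real vector space with a linear $G$-action. We prove a stable version of the scanning theorem of Segal and McDuff \cite{segal-conf,mcduff}. The proof uses the fact that a family of finite configurations splits uniquely into clusters near any one value of the parameter.

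\begin{definition}\label{def:particle}
An \emph{affine base change} is a map
\[S'\times V\to S\times V,\qquad (s,v)\mapsto\big(h(s),\,a(s)v+b(s)\big),\]
with $h$ smooth and with $a\colon S'\to(0,\infty)$ and $b\colon S'\to V$ continuous. A \emph{particle sheaf} $T$ on $V$ consists of a sheaf of pointed sets $T_S$ on $S\times V$ for each manifold $S$, together with functorial pullback maps along affine base changes. We require the following.
\begin{description}
\item[Locality] If $S'\subset S$ is open, then $T_{S'}$ is the restriction of $T_S$.
\item[Discreteness] The support of each local section meets each fiber $\{s\}\times V$ in a discrete set.
\item[Equivariance] Each $T_S$ is a $G$-equivariant sheaf, and $g\in G$ intertwines the pullbacks along $(h,a,b)$ and $(h,a,gb)$.
\end{description}
We write $T_{s,v}$ for the stalk at $(s,v)$. The restrictions of the $T_S$ to $S\times\{0\}$ form a pointed sheaf $T_0$, called the \emph{sheaf of germs}.
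\end{definition}

\begin{definition}
For an open set $U\subset V$ and a finite pointed set $X$, let $M_T(U;X)(S)$ be the set of global sections of $T_S\wedge X$ whose support is proper over $S$ and lies in $S\times U$. This defines a $\Gamma$-sheaf $M_T(U;-)$. We put $M_T=M_T(V;-)$ and $K(T)=K(M_T)$.
\end{definition}

Let $\prod'$ denote the weak product of pointed sets, which consists of the tuples with finitely many entries different from the basepoint.

\begin{lemma}\label{lem:stalk}
Passage to germs is a bijection $M_T(U;X)_s\to\prod'_{v\in U}\,(T_{s,v}\wedge X)$.
\end{lemma}

\begin{proof}
The support of a section meets $\{s\}\times V$ in a compact discrete set, so the map is well defined.

Suppose two sections have the same germs along $\{s\}\times V$. The set where their germs differ is closed and lies in the union of their supports. Its image in $S$ is therefore closed, and it misses $s$. This proves injectivity.

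Represent a nontrivial germ at $(s,v)$ by a local section. Choose a small closed ball $D\subset U$ around $v$ that contains no other point of the support over $s$. The support misses $S'\times\partial D$ for some neighborhood $S'$ of $s$. So the section on $S'\times D$ extends to $S'\times V$ by the basepoint. Doing this for finitely many germs, with disjoint balls, proves surjectivity.
\end{proof}

\begin{definition}
Let $m\in M_T(X)(S)$, and let $b\colon S\to S^V$ be continuous. On the open set where $b\ne\infty$, pull $m$ back along $(s,v)\mapsto(s,v+b(s))$ and restrict to $v=0$. The support of the result is closed in $S$, by properness, so the result extends by the basepoint to a section of $T_0\wedge X$. This defines a $G$-map $\ul{S^V}\wedge M_T(X)\to T_0\wedge X$, and hence the \emph{scanning map}
\[\sigma\colon |\ul{S^V}|\wedge K(T)\to\Sigma^\infty T_0.\]
\end{definition}

\begin{lemma}\label{lem:excision}
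The spectra $F(U)=K(M_T(U;-))$ have the following properties.
\begin{enumerate}
\item $F(\emptyset)=*$, and $F(U\cup U')$ is the homotopy pushout of $F(U)\leftarrow F(U\cap U')\to F(U')$.
\item Restriction to $v=0$ gives a cofiber sequence $F(V\setminus0)\to F(V)\to\Sigma^\infty T_0$.
\item If $U$ is nonempty and convex, then $F(U)\to F(V)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $F(U)$ is the realization of a presheaf of spectra. By Lemma~\ref{lem:stalk} the stalk of this presheaf is the weak product of the suspension spectra of the sets $T_{s,v}$ for $v\in U$. The weak product is stably equivalent to the wedge. Statements (1) and (2) hold for these wedges, so they follow from (S3).

For (3), translate so that $0\in U$. For $r\ge1$ the inclusion $M_T(U;X)\to M_T(rU;X)$ has a homotopy inverse, which rescales supports by $1/r$. Both homotopies rescale by the numbers between $1/r$ and $1$. On stalks, $M_T(V;X)$ is the union of the sheaves $M_T(rU;X)$. So (3) also follows from (S3).
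\end{proof}

\begin{theorem}[Scanning]\label{thm:scan}
For each particle sheaf $T$ on $V$, the scanning map is an equivalence of $G$-spectra. Thus $K(T)\simeq\Sigma^{-V}\Sigma^\infty T_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: The trivial group.

Choose coordinates $x_1,\dots,x_n$ on $V$. Consider the open sets $U$ obtained from the half-spaces $\{\pm x_i>0\}$ by finite unions and intersections, including $\emptyset$ and $V$. Define the derived mapping spectrum
\[C(U)=\mathrm{map}\big(|\ul{S^V}|/|\ul{S^V\setminus U}|,\ \Sigma^\infty T_0\big).\]
Scanning gives a natural map $F(U)\to C(U)$. Let $D(U)$ be its cofiber.

The functor $C$ also has the three properties in Lemma~\ref{lem:excision}, with (3) restricted to intersections of half-spaces.
\begin{itemize}
\item Property (1) holds because the sets $S^V\setminus U$ are subcomplexes of one cell structure on $S^V$.
\item Property (2) holds because the complement of $V\setminus0$ is $\{0,\infty\}$.
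\item Property (3) holds because $S^V\setminus U$ is contractible when $U$ is a nonempty intersection of half-spaces.
\end{itemize}

The nerve of the cover of $V\setminus0$ by the $2n$ half-spaces is the boundary of the cross-polytope. Properties (1) and (3) therefore identify $D(V\setminus0)\to D(V)$ with the projection $S^{n-1}_+\wedge D(V)\to D(V)$, whose cofiber is $\Sigma^nD(V)$. On the other hand, the map $F\to C$ induces the identity of $\Sigma^\infty T_0$ on the cofibers in (2). So $D(V\setminus 0)\to D(V)$ is an equivalence. We conclude that $D(V)\simeq *$, which says that the adjoint of $\sigma$ is an equivalence.

\smallskip
\textbf{Step 2}: Geometric fixed points.

Since $G$ may be replaced by any subgroup, it suffices to treat $\Phi^G\sigma$. Let $\bar\rho$ be the reduced real regular representation, and let $\widetilde E$ be the union of compatible simplicial models of the spheres $S^{m\bar\rho}$. Then $\widetilde E^G=S^0$, and $\widetilde E^K$ is contractible for $K\ne G$. For any $\Gamma$-sheaf $M$ with $G$-action,
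\[\pi_k\Phi^GK(M)=\colim_{n,m}\,\pi_{k+n}|M(S^n\wedge S^{m\bar\rho})|^G.\]
Thus $\Phi^GK(M)$ is the spectrum of the $\Gamma$-space $X\mapsto|M(X\wedge\widetilde E)^G|$.

Restrict each $T_S$ to $S\times V^G$ and take the subsheaf of fixed points. This gives a particle sheaf $T^G$ on $V^G$ with $(T^G)_0=(T_0)^G$. Restriction of sections is a map
\[M_T(X\wedge\widetilde E)^G\to M_{T^G}(X).\]
By Lemma~\ref{lem:stalk} its stalk is the projection
\[{\prod_{[v]\in V/G}}'\ (T_{s,v})^{G_v}\wedge X\wedge\widetilde E^{G_v}\longrightarrow{\prod_{v\in V^G}}'\ (T_{s,v})^G\wedge X.\]
The omitted factors are contractible. By (S3) we obtain $\Phi^GK(T)\simeq K(T^G)$. Restriction of sections commutes with scanning at points of $V^G$. Hence $\Phi^G\sigma$ is identified with the scanning map of $T^G$, which is an equivalence by Step~1.
\end{proof}

\section{Connective Thom Spectra from Polynomial Equations}\label{sec:poly}

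In this section we apply Theorem~\ref{thm:scan} to polynomial equations. The following lemma takes the place of equivariant transversality.

\begin{lemma}\label{lem:finite}
Let $V$ and $W$ be representations of an augmented group $G$. Let $L_D$ be the space of equivariant complex polynomial maps $f\colon V\to W$ of degree at most $D$ with $f(0)=0$. Let $L_D^\circ\subset L_D$ consist of those for which $0$ is an isolated zero.
\begin{enumerate}
\item If $[W]-[V]$ is not admissible, then $L_D^\circ$ is empty.
\item If $[W]-[V]$ is admissible and $D\ge r|G|$, then $L_D^\circ$ is $(r-2)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K\le G^0$, an element of $L_D^\circ$ restricts to a polynomial map $V^K\to W^K$ with an isolated zero. This forces $\dim V^K\le\dim W^K$, which proves (1).

For (2), first assume $G=G^0$ and use complex dimensions. Let $Y\subset(V\setminus0)^r$ be the variety of tuples $(v_1,\dots,v_r)$ whose entries lie in distinct orbits. If $K_i$ is the stabilizer of $v_i$, then the evaluation map
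\[L_D\to W^{K_1}\times\dots\times W^{K_r}\]
is surjective. To see this, extend the prescribed values equivariantly to the $r$ orbits, and prescribe the value $0$ at the origin. There are at most $r|G|+1$ points, so a polynomial map of degree at most $r|G|$ takes these values. Its average over $G$ lies in $L_D$ and takes the same values.

The locus in $Y$ with stabilizers $K_1,\dots,K_r$ has dimension at most
\[\textstyle\sum_i\dim V^{K_i}\le\sum_i\dim W^{K_i}.\]
Therefore the variety
\[I=\{(f,v_1,\dots,v_r)\in L_D\times Y: f(v_1)=\dots=f(v_r)=0\}\]
has dimension at most $\dim L_D$. If $f\notin L_D^\circ$, then $f^{-1}(0)$ contains a curve, so the fiber of $I$ over $f$ has dimension at least $r$. Thus $L_D\setminus L_D^\circ$ has codimension at least $r$. It is Zariski closed by semicontinuity of fiber dimension \cite[13.1.3]{ega}.

If $G\ne G^0$, then $L_D$ is a real form of the corresponding space for $G^0$. So $L_D\setminus L_D^\circ$ is a real algebraic set of real codimension at least $r$. In both cases (2) follows by general position.
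\end{proof}

\begin{definition}\label{def:Z}
Let $B$, $E$, and $V$ be as in Definition~\ref{def:plus}.
\begin{itemize}
\item $\Pol$ is the $G$-space of pairs $(b,f)$, with $b\in B$ and $f\colon V\to E_b$ a complex polynomial map. It is topologized as the union of the vector bundles of maps of bounded degree.
\item $P\subset\Pol$ is the subspace where $0$ is an isolated zero of $f$.
\item For a manifold $S$, pull back to $S\times V$ the sheaf of continuous maps $s\mapsto(b_s,f_s)$ from $S$ to $\Pol$. Let $\mathcal Q'$ be the subsheaf of germs at points $(s,v)$ with $f_s(v)\neq0$. Let $\mathcal Q\supset\mathcal Q'$ also contain the germs for which $v$ is an isolated zero of $f_s$. Put $\sZ_S=\mathcal Q_+/\mathcal Q'_+$.
\end{itemize}
\end{definition}

Semicontinuity of fiber dimension shows that $\mathcal Q$ is a subsheaf. Supports of sections of $\sZ_S$ are fiberwise discrete by construction, and affine base changes act by substitution in $f$. So $\sZ$ is a particle sheaf on $V$.

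\begin{explanation}
A point of $M_\sZ(1_+)$ is a finite subset of $V$ together with, at each of its points, a polynomial equation that has an isolated zero there. In a family the equations vary continuously. Their zeros may split and merge. If there are more equations than unknowns, then zeros may also disappear.
\end{explanation}

\begin{theorem}\label{thm:thom}
The projection $P\to B$ is an admissible part of $B$, and scanning gives an equivalence of $G$-spectra
\[K(\sZ)\simeq P^{E-V}\simeq (B^+)^{E-V}.\]
In particular, $K(\sZ)\to B^{E-V}$ is an equivalence if and only if $B^{E-V}$ is connective.
\end{theorem}

\begin{proof}
Over $B^H$ the bundle $E$ is a locally trivial bundle of $H$-representations. So the part of $P^H$ of degree at most $D$ is a fiber bundle over $B^H$. Its fiber at $b$ is the space $L_D^\circ$ of Lemma~\ref{lem:finite} for $H$, $V$, and $E_b$. Letting $D\to\infty$ proves the first statement.

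Let $E_P$ be the pullback of $E$ to $P$. The map
\[E_P\to\Pol,\qquad (b,f,e)\mapsto(b,f+e),\]
is an open embedding. Its image contains $P$, and $f+e$ vanishes at $0$ exactly when $e=0$. Comparing stalks gives an isomorphism
\begin{equation}\label{eq:germs}
\sZ_0\cong[E_P/E_P^\times].
\end{equation}
Now apply Theorem~\ref{thm:scan}. The last statement follows from Explanation~\ref{expl:connective}.
\end{proof}

\section{Equivariant Cobordism is Bott-Inverted $K$-Theory}\label{sec:bott}

In this section we take $B$ to be a Grassmannian, let $V$ grow, and keep track of products.

\subsection*{Multiplicative Systems}

For a finite set $A$, put $V_A=\C^A$. If $A$ is a $G$-set, then $G$ acts on $V_A$ by permuting the coordinates and conjugating them according to the augmentation. If $A$ contains a free orbit, then $V_A$ contains every irreducible representation of every subgroup.

\begin{definition}\label{def:system}
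A \emph{multiplicative system} is a lax symmetric monoidal functor $A\mapsto\mathbf X_A$ from finite sets and injections, under disjoint union, to orthogonal spectra with $C_2$-action. For an augmented group $G$, put
\[\mathbf X_G=\hocolim_A\mathbf X_A.\]
Here $A$ runs through the finite $G$-subsets of a countable $G$-set that contains each orbit infinitely often, and $G$ acts through both $A$ and $C_2$. A map of multiplicative systems is an \emph{equivalence} if it induces an equivalence of $G$-spectra for every augmented group $G$.
\end{definition}

\begin{explanation}[Strict Commutativity]
The spaces $\mathbf X_A(\R^A)$ form a strictly commutative symmetric ring spectrum with an involution. By cofinality, its naive equivariant homotopy groups are the groups $\pi_*^G\mathbf X_G$. Isomorphisms on these groups are global equivalences in the sense of \cite{hausmann}. So our equivalences respect the ultra-commutative structure for finite groups.
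\end{explanation}

To specify a multiplicative system, it is enough to give commutative, associative, and unital products that are natural in bijections, together with a $C_2$-fixed point in the zeroth space of $\mathbf X_{\{1\}}$. Injections then act by multiplication with this \emph{stabilizing point}.

Let $\Gr_A$ be the Grassmannian of all finite-dimensional complex subspaces $W$ of $V_A^\infty=V_A\oplus V_A\oplus\cdots$, with tautological bundle $\gamma$. Definition~\ref{def:Z}, applied to $(\Gr_A,\gamma,V_A)$, gives a particle sheaf $\sZ_A$ and a space $P_A$. Both have products
\[(W,f)\cdot(W',f')=(W\oplus W',f\times f').\]
Supports multiply by fiber product over $S$, and labels multiply by smash product.

\begin{definition}
The \emph{$K$-theory of finite zero loci} is the multiplicative system $\kz_A=K(\sZ_A)$. Its stabilizing point is the equation $x=0$ on $\C$, with $W$ the first summand of $\C^\infty$.
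\end{definition}

Fix a based $C_2$-equivariant section of $|\ul{S^\C}|\to S^\C$, for instance by means of an equivariant triangulation. Its smash powers are equivalences $S^{V_A}\to|\ul{S^{V_A}}|$ that are compatible with products. Define
\[\MUP_A=\Omega^{V_A}\Sigma^\infty[\gamma/\gamma^\times]\qquad\text{and}\qquad\MUP^+_A=\Omega^{V_A}\Sigma^\infty[\gamma_{P_A}/\gamma^\times_{P_A}].\]
The products come from direct sums. The stabilizing points are the inclusions of the fibers over $\C$ and over $(\C,\mathrm{id})$. The multiplicative equivalences $\Th(\gamma)\leftarrow|\ul{\Th(\gamma)}|\to|[\gamma/\gamma^\times]|$ show that $\MUP_G$ is the periodic form of tom Dieck's spectrum, or its Real analog when $G\ne G^0$. By Theorem~\ref{thm:thom}, $\MUP^+_G$ is the Thom spectrum of the admissible part of its base.

Scanning and the isomorphism \eqref{eq:germs} commute strictly with products and stabilizing points. So there are maps of multiplicative systems
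\begin{equation}\label{eq:maps}
\kz\longrightarrow\MUP^+\longrightarrow\MUP.
\end{equation}
Imposing $\dim W=\dim V_A$ defines particle sheaves $\sZ^0_A$ and multiplicative subsystems $\kz^0\to\MU^+\to\MU$.

The next lemma shows that the infinite loop space of $\kz_G$ is the equivariant group completion of the moduli space of finite zero loci.

\begin{lemma}\label{lem:special}
For each augmented group, the $\Gamma$-sheaf $\colim_AM_{\sZ_A}$ is special.
\end{lemma}

\begin{proof}
Write $M_A=M_{\sZ_A}$. For a finite $H$-set $J$, the subsheaf $M_A(J_+)\subset M_A(1_+)^J$ consists of the tuples with pairwise disjoint supports. Choose $A'\supset A$ and an $H$-embedding $J\to A'\setminus A$. Let $e_j\in V_{A'}$ be the corresponding basis vectors.

Stabilize a tuple to $V_{A'}$, and translate its $j$-th entry by $te_j$ for $t\in\R$. This homotopy is $H$-equivariant, and it preserves the tuples with disjoint supports. For $t\ne0$ it makes all supports disjoint. Hence the relative homotopy groups of the $H$-fixed points vanish in the colimit.
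\end{proof}

\subsection*{Inverting Bottom Cells}

By \eqref{eq:phithom} and Theorem~\ref{thm:thom}, there are splittings
\begin{equation}\label{eq:split}
\Phi^H\MUP_G\simeq\bigvee_{\eta\in R(H)}M_\eta\qquad\text{and}\qquad\Phi^H\MUP^+_G\simeq\bigvee_{\eta\text{ admissible}}M_\eta.
\end{equation}
The summand $M_\eta$ comes from the components of $\Gr_A^H$ on which $[W]-[V_A]=\eta$. It is the Thom spectrum of a virtual bundle of rank $d_H(\eta)$ over a connected space. For $\MU_G$ and $\MU_G^+$, only the classes $\eta$ of dimension zero occur.

A $G$-fixed point $(W,f)\in P_A$ determines an admissible class $\xi=[W]-[V_A]$. The inclusion of the fiber over this point is a map $\tau_\xi\colon S^{W-V_A}\to\MUP_G^+$. Inverting $\tau_\xi$ means forming the mapping telescope of multiplication by it.

\begin{lemma}\label{lem:invert}
The map $\MUP_G^+\to\MUP_G$ extends to $\MUP_G^+[\tau_\xi^{-1}]$. On $\Phi^H$, the extension is the inclusion of those summands $M_\eta$ for which $\eta+m\,\xi|_H$ is admissible for some $m\ge0$.
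\end{lemma}

\begin{proof}
The class $\tau_\xi$ is invertible in $\MUP_G$. An inverse is given by the fiber over a $G$-fixed point of some $\Gr_{A'}$ with class $-\xi$. Direct sum adds the classes of fixed points. So multiplication by $\tau_\xi$ restricts to equivalences $\Sigma^{d_H(\xi)}M_\eta\to M_{\eta+\xi|_H}$. By \eqref{eq:split}, the $m$-th stage of the telescope is therefore the wedge of the $M_\eta$ with $\eta+m\,\xi|_H$ admissible. These index sets increase with $m$, because $\xi$ is admissible.
\end{proof}

\begin{definition}
The \emph{Bott class} $\beta\colon S^\C\to\kz_{\{1\}}$ is the family of zero loci of the maps
\[\C\to\C^2\subset\C^\infty,\qquad x\mapsto(x,t),\]
for $t\in\C$, extended by the empty locus at $t=\infty$.
\end{definition}

\begin{theorem}\label{thm:bott}
The maps $\kz\to\MUP^+$ and $\kz^0\to\MU^+$ are equivalences of multiplicative systems. For every augmented group $G$, the composite \eqref{eq:maps} induces an equivalence
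\[\kz_G[\beta^{-1}]\simeq\MUP_G.\]
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{thm:thom} for each $A$. Scanning the family $\beta$ at $v\in\C$ gives the germ $x\mapsto(x,0)+(v,t)$. Under \eqref{eq:germs} this is the point $(v,t)$ in the fiber over the map $x\mapsto(x,0)$. So $\beta$ corresponds to $\tau_\xi$ with $\xi=[\C]$.

We have $d_K([\C])\ge1$ for every $K$. Hence $\eta+m[\C]$ is admissible for large $m$, whatever $\eta$ is. By Lemma~\ref{lem:invert} the map is an equivalence on all geometric fixed points.
\end{proof}

\section{The Bipermutative Groupoid of Complete Intersections}\label{sec:ci}

In this section we show that the equations can be forgotten when there are as many equations as unknowns.
\begin{itemize}
\item Proposition~\ref{prop:groupoid} compares the groupoid of complete intersections with Hilbert schemes.
\item Proposition~\ref{prop:forget} compares Hilbert schemes with zero loci.
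\end{itemize}

\subsection*{The Groupoid and Its $K$-Theory}

\begin{definition}
A \emph{finite complete intersection} is a finite-dimensional commutative $\C$-algebra whose local factors have the form $\C[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$. Let $\Alg_d$ be the space of such algebra structures on $\C^d$, with the classical topology. Define the topological groupoid $\CI$ as the disjoint union, over $d\ge0$, of the action groupoids of $GL_d(\C)$ on $\Alg_d$. Let $\CI^{hG}$ be the analogous groupoid of algebras with $G$-action.
\end{definition}

\begin{explanation}[$\CI$ as a Grothendieck Construction]
The groups $GL_d(\C)$ form a bipermutative groupoid under block sum and Kronecker product. The groupoid $\CI$ is the Grothendieck construction of $d\mapsto\Alg_d$ over it, which is a topological instance of the setting of \cite{yau}. Direct and tensor products of algebras give maps $\Alg_d\times\Alg_e\to\Alg_{d+e}$ and $\Alg_d\times\Alg_e\to\Alg_{de}$. The permutation matrices that express symmetry and distributivity are algebra isomorphisms. So $\CI$ is bipermutative.
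\end{explanation}

For $V=V_A$, let $\Hilb_d$ be the space of local complete intersection subschemes of $V$ of length $d$. It is an open subset of the Hilbert scheme, and we give it the classical topology. Put $\Hilb=\coprod_d\Hilb_d$. Two standard facts are used below. The support of a subscheme depends continuously on it, and the union of disjoint subschemes is a local homeomorphism from an open subset of $\Hilb\times\Hilb$ to $\Hilb$.

\begin{definition}
Define a particle sheaf $\sC_A$ on $V$ as follows. A section assigns to each point $(s,v)$ of its domain an ideal $I_{s,v}$ in the local ring of $V$ at $v$. Locally there must be a continuous map $s\mapsto\zeta_s\in\Hilb$ such that $I_{s,v}$ is the ideal of $\zeta_s$ at $v$. The basepoint is given by the unit ideals.

Put $\kc_A=K(\sC_A)$. Cartesian products of subschemes make $\kc$ a multiplicative system, whose stabilizing point is the reduced origin in $\C$.
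\end{definition}

By the two facts above, the stalk of $\sC_A$ at $(s,v)$ consists of the germs of continuous maps $\zeta$ to $\Hilb$ with $\zeta_s$ supported in $\{v\}$. Lemma~\ref{lem:stalk} then shows that $M_{\sC_A}(X)$ is the sheaf of continuous maps to the space of subschemes whose points carry labels in $X\setminus *$. In particular $M_{\sC_A}(1_+)=\ul\Hilb$. So $\kc$ is the analog for $\CI$ of the configuration model of $ku$ in \cite{segal-khom} and \cite[Section 6.3]{schwede}. The proof of Lemma~\ref{lem:special} uses only translations, so $\colim_AM_{\sC_A}$ is special as well.

A \emph{topological submersion} is a map that is locally, on its source, a projection $X'\times\R^m\to X'$ onto an open subset of the target.

\begin{lemma}\label{lem:submersion}
Let $\pi\colon Y\to X$ be a topological submersion of locally compact semialgebraic sets. Let $C\subset X$ be closed, and suppose that the fibers over $C$ are $c$-connected. Then
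\[H_i(Y,Y\setminus\pi^{-1}C)\to H_i(X,X\setminus C)\]
is an isomorphism for $i\le c$.
\end{lemma}

\begin{proof}
We use derived categories of sheaves on $X$ and $Y$. For a topological submersion, $\pi^!\cong\pi^*\otimes\omega_\pi$ with $\omega_\pi$ the shifted relative orientation sheaf \cite[Section 3.3]{kashiwara-schapira}. So $\pi^*$ has the left adjoint $\pi_\sharp=R\pi_!(-\otimes\omega_\pi)$.

Consider the counit $\pi_\sharp\pi^*\Z_C\to\Z_C$. Both sides vanish outside $C$. By base change and Poincar\'e duality, its stalk at $x\in C$ is the augmentation of the chain complex of $\pi^{-1}(x)$. Its cone therefore lies in cohomological degrees at most $-c-2$. Applying $\mathrm{Hom}(-,\Q/\Z[i])$ shows that
\[H^i(X,X\setminus C;\Q/\Z)\to H^i(Y,Y\setminus\pi^{-1}C;\Q/\Z)\]
is an isomorphism for $i\le c$. This map is the Pontryagin dual of the one in the statement.
\end{proof}

\begin{proposition}\label{prop:groupoid}
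The fixed point spectrum $(\kc_G)^G$ is the Segal $K$-theory of the topological groupoid $\CI^{hG}$ under direct product.
\end{proposition}

\begin{proof}
Send an invariant labeled subscheme to its coordinate algebra, decomposed as a product according to the labels. This defines a map of special $\Gamma$-objects in topological stacks, whose target is the $\Gamma$-object of $\CI^{hG}$. By the Segal--Shimakawa theorem and the group completion theorem, it suffices to show that
\[\colim_A\Hilb_d(V_A)^G\to(\Alg_{d,G})_{hGL_d}\]
is a homology isomorphism for each $d$. Here $\Alg_{d,G}$ is the space of points of $\Alg_d$ together with a $G$-action.

The frame bundle $Y_A$ of the tautological bundle on $\Hilb_d(V_A)^G$ consists of the pairs formed by a point $R\in\Alg_{d,G}$ and an equivariant linear map $V_A^*\to R$ whose image generates $R$. So $Y_A$ is an open subset of a vector bundle over $\Alg_{d,G}$. Each fiber contains all surjective equivariant linear maps. The codimension of the nonsurjective ones tends to infinity with $A$, uniformly in $R$. Hence the connectivity of the fibers of $Y_A$ tends to infinity. Apply Lemma~\ref{lem:submersion} with $C=X=\Alg_{d,G}$, and take homotopy orbits of $GL_d$.
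\end{proof}

\subsection*{Forgetting the Equations}

Let $V=V_A$ and $n=\dim V$. Let $\Pol(r)$ be the smooth variety of pairs $(W,f)$, where $W\subset V^r$ has dimension $n$ and $f\colon V\to W$ has degree at most $r$. Define
\[N_d(r)\subset\Hilb_d\times\Pol(r)\]
by the condition that $\zeta$ is an open and closed subscheme of the zero scheme of $f$. Put $N_d=\colim_rN_d(r)$.

\begin{lemma}\label{lem:etale}
The projection $N_d(r)\to\Pol(r)$ is a local homeomorphism. For $r\ge d$, the space $N_d(r)$ is an open subset of a vector bundle over $\Hilb_d\times\Gr_n(V^r)$.
\end{lemma}

\begin{proof}
Let $N'\supset N_d(r)$ be defined by the condition that $f$ vanishes on $\zeta$. For $r\ge d$, polynomials of degree at most $r$ surject onto the coordinate algebra of $\zeta$. In that case $N'$ is a vector bundle over $\Hilb_d\times\Gr_n(V^r)$.

Take $(\zeta,y)\in N_d(r)$. \'Etale locally near $y$, the universal zero scheme has an open and closed part that is finite over the base and has fiber $\zeta$ \cite[18.12.1]{ega}. This part is flat, since it is finite and is cut out by $n$ equations in $n$ variables. So there is a neighborhood $O\subset V$ of the support of $\zeta$ with the following property. For $y'=(W',f')$ near $y$, the part $\zeta(y')$ of the zero scheme of $f'$ that lies in $O$ is a point of $\Hilb_d$, and it depends continuously on $y'$.

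If $(\zeta',y')\in N'$ is close to $(\zeta,y)$, then $\zeta'$ is supported in $O$. Hence $\zeta'\subset\zeta(y')$, and equality holds because the lengths agree. So near $(\zeta,y)$ the space $N'$ is the graph of $y'\mapsto\zeta(y')$, and this graph lies in $N_d(r)$. Both statements follow.
\end{proof}

By Lemma~\ref{lem:etale}, passing from an equation to the ideal that it generates is a map of particle sheaves $\sZ_A^0\to\sC_A$. It induces a map of multiplicative systems $\kz^0\to\kc$.

\begin{proposition}\label{prop:forget}
If the $G$-set $A$ contains a free orbit, then $\kz^0_A\to\kc_A$ is an equivalence of $G$-spectra.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:scan}, it suffices to show that the map of sheaves of germs $(\sZ_A^0)_0\to(\sC_A)_0$ realizes to a homology isomorphism on $H$-fixed points for each $H\le G$.

\smallskip
\textbf{Step 1}: Filtration by multiplicity.

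Filter both sheaves by the colength of the ideal at the origin. This number is upper semicontinuous in $s$, so we get exhaustive filtrations by subsheaves. Let $C\subset\Hilb_d$ be the closed set of subschemes supported at the origin, and let $\pi\colon N_d\to\Hilb_d$ be the projection. For $d\ge 1$, the map between the $d$-th filtration quotients is
\[[N_d/(N_d\setminus\pi^{-1}C)]\longrightarrow[\Hilb_d/(\Hilb_d\setminus C)].\]
Indeed, taking germs at the origin maps each of these sheaves to the corresponding filtration quotient. For $\Hilb_d$ this map is bijective on stalks by our description of the stalks of $\sC_A$. For $N_d$ it is bijective on stalks because $N_d(r)\to\Pol(r)$ is a local homeomorphism that maps the preimage of $C$ bijectively onto the set of maps with multiplicity $d$ at the origin.

So it remains to prove that
\begin{equation}\label{eq:relative}
H_*\big(N_d^H,\,N_d^H\setminus\pi^{-1}C\big)\to H_*\big(\Hilb_d^H,\,\Hilb_d^H\setminus C\big)
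\end{equation}
is an isomorphism.

\smallskip
\textbf{Step 2}: The fibers.

Fix $r\ge d$. Taking fixed points in Lemma~\ref{lem:etale} shows that $N_d(r)^H\to\Hilb_d^H$ is a topological submersion.

Let $\zeta\in C^H$ have ideal $I\subset\C[V]$, and let $\fm$ be the ideal of the origin. Then $I/\fm I$ has dimension $n$. Let $I_{\le r}$ be the space of elements of $I$ of degree at most $r$. By Nakayama's lemma, the fiber over $\zeta$ consists of
\begin{itemize}
\item an $H$-invariant subspace $W\subset V^r$ and
\item an equivariant linear map $W^*\to I_{\le r}$ whose composite to $I/\fm I$ is an isomorphism.
\end{itemize}
The map $I_{\le r}\to I/\fm I$ is surjective, because $\fm^{r+1}\subset\fm^{d+1}\subset\fm I$. So the fiber is a bundle of affine spaces over the space of equivariant linear injections $(I/\fm I)^*\to V^r$.

Every irreducible representation of $H$ occurs in $V$. This space of injections is therefore a product of real, complex, and quaternionic Stiefel manifolds of at most $n$ vectors in at least $r$ dimensions. It is $(r-n-1)$-connected. Applying Lemma~\ref{lem:submersion} and letting $r\to\infty$ shows that \eqref{eq:relative} is an isomorphism.
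\end{proof}

\begin{theorem}\label{thm:ci}
The maps
\[\kc\longleftarrow\kz^0\longrightarrow\MU^+\]
are equivalences of multiplicative systems. In particular, for every augmented group $G$ we have $\kc_G\simeq\MU_G^+$, and the Segal $K$-theory of finite complete intersections with $G$-action is
\[K(\CI^{hG})\simeq(\MU_G^+)^G.\]
\end{theorem}

\begin{proof}
The sets $A$ that contain a free orbit are cofinal. So the left map is an equivalence by Proposition~\ref{prop:forget}. The right map is an equivalence by Theorem~\ref{thm:bott}. The last statement follows from Proposition~\ref{prop:groupoid}.
\end{proof}

\section{Applications and Related Work}\label{sec:app}

We draw three consequences from Theorem~\ref{thm:ci} and then compare the results with the literature.

\begin{corollary}\label{cor:real}
The map $\kc_G\to\MU_G$ is an equivalence if and only if $G^0$ is trivial. In particular, the $K$-theory of $\CI$ with its conjugation action is the Real bordism spectrum $MU_\R$. The $K$-theory of the topological groupoid of finite complete intersection $\R$-algebras is $(MU_\R)^{C_2}$.
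\end{corollary}

\begin{proof}
If $G^0$ is trivial, then every virtual representation of dimension zero is admissible. Otherwise $[\C^G]-|G|[\C]$ is not admissible. Now use \eqref{eq:split}. For the last statement, a $\C$-algebra with an antilinear involution is the same as an $\R$-algebra.
\end{proof}

For general $G$, the elementary symmetric polynomials define a $G$-map $\C^G\to\C^{|G|}$, where $G$ acts on the target only through the augmentation. The only zero is the origin, and the algebra there is the coinvariant algebra of the symmetric group. Embed $\C^{|G|}$ in $(\C^G)^\infty$ by means of the constant vectors, and let $\tau$ be the resulting class $\tau_\xi$, with $\xi=|G|[\C]-[\C^G]$.

\begin{corollary}
For every augmented group $G$, there is an equivalence $\kc_G[\tau^{-1}]\simeq\MU_G$.
\end{corollary}

\begin{proof}
The class $\xi$ has dimension zero, and $d_K(\xi)>0$ for $1\ne K\le G^0$. So $\eta+m\,\xi|_H$ is admissible for large $m$ whenever $\eta\in R(H)$ has dimension zero. Apply Lemma~\ref{lem:invert} to the summands of dimension zero.
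\end{proof}

The group $\pi_0K(\CI^{hG})$ is the Grothendieck group of finite complete intersections with $G$-action, taken up to equivariant deformation.

\begin{corollary}\label{cor:pizero}
Suppose $G=G^0$. Then $\pi_0K(\CI^{hG})$ is free abelian. It has a basis indexed by the conjugacy classes of pairs $(H,\eta)$, where $H\le G$ and $\eta\in R(H)$ is admissible with $\dim\eta=0$ and $d_H(\eta)=0$.
\end{corollary}

\begin{proof}
The isotropy filtration of $(\MU_G^+)^G$ is finite. Its quotients are the homotopy orbit spectra $(\Phi^H\MU_G^+)_{h(N_GH/H)}$, one for each conjugacy class of subgroups.

Each $M_\eta$ in \eqref{eq:split} is the Thom spectrum of a complex virtual bundle over a product of copies of $BU$. Its cells have even dimensions, starting with a single cell in dimension $d_H(\eta)\ge0$. The Weyl group permutes the summands and preserves their complex orientations. So each quotient is connective, its $\pi_1$ is torsion, and its $\pi_0$ is free on the Weyl orbits of the classes $\eta$ in the statement.

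By induction, $\pi_0$ of each stage of the filtration is free. The next boundary map into it therefore vanishes, and the resulting short exact sequence splits.
\end{proof}

\begin{example}
Let $G=C_p$ for an odd prime $p$, and let $L$ be a faithful character. The map $L\to L^{\otimes2}$ given by $x\mapsto x^2$ defines a $G$-action on $\C[x]/(x^2)$. This algebra has no equivariant smoothing, since $G$ acts trivially on every set with two elements. So it is a cocycle that cannot be made transverse. The classes $\eta$ for $H=G$ in Corollary~\ref{cor:pizero} form a lattice of rank $p-2$. Hence $\pi_0K(\CI^{hG})$ has infinite rank, whereas the Burnside ring has rank two.
\end{example}

\subsection*{Related Literature}

\begin{explanation}[Work of Elmanto--Hoyois--Khan--Sosnilo--Yakerson]\label{expl:ehksy}
The idea that finite complete intersections are the cocycles for cobordism is due to \cite{ehksy}. They show that, over a field, the motivic infinite loop space of $MGL$ is motivically equivalent to the group completion of the stack of finite syntomic schemes. The sheaves $\sZ$ are topological analogs of Voevodsky's framed correspondences \cite{garkusha-panin}. For the trivial group, Theorem~\ref{thm:ci} is the topological counterpart of their theorem, and we claim no priority for that case. There are also related nonequivariant descriptions of the cobordism of singular maps by Thom spectra \cite{szucs}.

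Our contribution is the equivariant theory. The direct analog of the nonequivariant statement fails as soon as $G^0\ne1$ (Corollary~\ref{cor:real}). Admissibility describes the failure exactly, and Theorem~\ref{thm:bott} repairs it. The proofs do not use motivic homotopy theory.
\end{explanation}

\begin{explanation}[Work on Equivariant Transversality]
Br\"ocker and Hook \cite{brocker-hook} describe homotopical equivariant bordism, in the unoriented case, by stabilizing geometric bordism with respect to all representations. Pardon \cite{pardon} describes homotopical bordism by derived orbifolds. These are descriptions by cycles of arbitrary dimension. Theorem~\ref{thm:bott} uses only finite objects, group completion, and one nonequivariant class.

Fukaya and Ono \cite{fukaya-ono} introduced equivariant polynomial maps of high degree as a substitute for transverse maps, and Bai and Xu \cite{bai-xu} developed the method. The interpolation step in Lemma~\ref{lem:finite} is a multipoint form of theirs. For the trivial group, the lemma is the classical fact that nonisolated zeros occur in infinite codimension \cite{tougeron}.
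\end{explanation}

\appendix
\section{Open Questions}

\begin{question}[Derived Algebras]
An equation with an isolated zero presents a finite quasi-smooth derived algebra, namely its local Koszul complex. Is $\kz_G$ the equivariant $K$-theory of a topological bipermutative category of such algebras and their quasi-isomorphisms?
\end{question}

\begin{question}[Compact Lie Groups]
Lemma~\ref{lem:finite} fails for the circle. The characters of weights $1$ and $-1$ have the same fixed point dimensions, but the only equivariant polynomial map between them is zero. What replaces finiteness for a compact Lie group?
\end{question}

\begin{question}[Equivariant Algebraic Cobordism]
Is the group completion of the stack of finite syntomic $G$-schemes the motivic infinite loop space of an admissible part of equivariant $MGL$?
\end{question}

\begin{thebibliography}{99}

\bibitem{adh} A.~Amabel, A.~Debray, and P.~Haine, \emph{Differential cohomology: categories, characteristic classes, and connections}, arXiv:2109.12250.

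\bibitem{bai-xu} S.~Bai and G.~Xu, \emph{An integral Euler cycle in normally complex orbifolds and $\Z$-valued Gromov--Witten type invariants}, arXiv:2201.02688.

\bibitem{brocker-hook} T.~Br\"ocker and E.~C.~Hook, \emph{Stable equivariant bordism}, Math. Z. 129 (1972).

\bibitem{tomdieck} T.~tom Dieck, \emph{Bordism of $G$-manifolds and integrality theorems}, Topology 9 (1970).

\bibitem{dugger} D.~Dugger, \emph{Universal homotopy theories}, Adv. Math. 164 (2001).

\bibitem{ehksy} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo, and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

\bibitem{elmendorf} A.~D.~Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{fukaya-ono} K.~Fukaya and K.~Ono, \emph{Floer homology and Gromov--Witten invariant over integer of general symplectic manifolds: summary}, Adv. Stud. Pure Math. 31 (2001).

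\bibitem{garkusha-panin} G.~Garkusha and I.~Panin, \emph{Framed motives of algebraic varieties (after V.~Voevodsky)}, J. Amer. Math. Soc. 34 (2021).

\bibitem{ega} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem{hausmann} M.~Hausmann, \emph{Symmetric spectra model global homotopy theory of finite groups}, Algebr. Geom. Topol. 19 (2019).

\bibitem{johnson-yau} N.~Johnson and D.~Yau, \emph{Multifunctorial inverse $K$-theory}, Ann. K-Theory 7 (2022).

\bibitem{kashiwara-schapira} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{lenz} T.~Lenz, \emph{$G$-global homotopy theory and algebraic $K$-theory}, arXiv:2012.12676.

\bibitem{madsen-weiss} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem{mandell} M.~A.~Mandell, \emph{An inverse $K$-theory functor}, Doc. Math. 15 (2010).

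\bibitem{mcduff} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975).

\bibitem{pardon} J.~Pardon, \emph{Orbifold bordism and duality for finite orbispectra}, Geom. Topol. 27 (2023).

\bibitem{schwede} S.~Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018.

\bibitem{segal-conf} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973).

\bibitem{segal} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem{segal-khom} G.~Segal, \emph{$K$-homology theory and algebraic $K$-theory}, Lecture Notes in Math. 575, Springer, 1977.

\bibitem{shimakawa} K.~Shimakawa, \emph{Infinite loop $G$-spaces associated to monoidal $G$-graded categories}, Publ. Res. Inst. Math. Sci. 25 (1989).

\bibitem{szucs} A.~Sz\H{u}cs, \emph{Cobordism of singular maps}, Geom. Topol. 12 (2008).

\bibitem{thomason} R.~W.~Thomason, \emph{Symmetric monoidal categories model all connective spectra}, Theory Appl. Categ. 1 (1995).

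\bibitem{tougeron} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{yau} D.~Yau, \emph{The Grothendieck construction of bipermutative-indexed categories and pseudo symmetric inverse $K$-theory}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
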